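# Instance-optimal spectral shrinkage for regression and classification in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prediction from $n$ Gaussian observations in dimension $p\asymp n$ when the design covariance and the regression vector are unknown, anisotropic and not sparse. For every instance with bounded spectrum, we find the smallest limiting risk that any method can guarantee over all rotations of that instance. It is the harmonic mean of an explicit function under the Marčenko–Pastur law, and one data-driven combination of ridge estimators attains it at all instances simultaneously. This gives (a) the exact minimax risk over rotation-invariant parameter classes, (b) the smallest attainable error in two-class Gaussian discrimination, and (c) a proof that ridge regression is optimal only for isotropically aligned coefficients. The upper bound comes from solving a variational problem for a spectral filter. The lower bound comes from showing that a smooth equivariant statistic must be close to such a filter.

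## 1. Introduction

Ridge regression is the standard method of linear prediction when the dimension $p$ is comparable to the sample size $n$ and the coefficients are dense. Its limiting risk is known for general covariances and coefficient vectors [7, 9, 19, 24]. Much less is known about how small the risk could be.

Exact answers exist for an isotropic design [6], for isotropic random coefficients, where ridge is the Bayes rule [7], and among estimators equivariant under all linear changes of coordinates [5]. Optimally weighted ridge regression [24] and the minimax bounds of [17] allow anisotropy, but use knowledge of the design. When the design is unknown, the closest results optimize within a class of spectral filters: numerically for discriminant analysis [15], and for regression with spiked covariance [13]. Minimax results for discriminant analysis concern rates [3]. To our knowledge, the exact limit for arbitrary methods under a general unknown covariance has remained open in both problems.

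There are three obstacles. First, the covariance cannot be estimated consistently, and revealing it changes the answer. Second, the natural prior rotates the covariance and the coefficients together, so the posterior is neither Gaussian nor a product measure. Third, the risk of a filter $f$ involves the noncommutative product $f(S)\Sigma f(S)$, where $S$ and $\Sigma$ are the sample and population covariances. It therefore cannot be minimized one eigenvalue at a time.

Robinson and Latimer [20] overcame the third obstacle for Hotelling's $T^2$ test. Using a leave-one-out identity for two resolvents, they wrote the quadratic form as a weighted $L^2$ norm of a singular integral transform of $f$. They then optimized by Cauchy–Schwarz and inverted the transform. We carry this idea over to prediction, and prove that the resulting optimum cannot be improved by any method, spectral or not. Our contributions are as follows.

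1. In Theorem 5.2, we give a sharp bound on the information that rotation-invariant features of the data carry about a new response.
2. In Theorem 5.3, we determine the minimax risk at each instance and show that one estimator attains it adaptively.
3. In Theorem 5.5, we show that the same estimator is asymptotically optimal among all classifiers in Gaussian discriminant analysis.

Section 2 states the problem and previews the estimator. Section 3 reviews the random matrix theory we need, and Section 4 solves the variational problem. Section 5 contains the main results, and Section 6 compares them with existing methods. The longer proofs are in the Supplementary Material, which follows the main text.

## 2. Problem and preview of proposed estimator

Let $(x_i,y_i)$, $0\le i\le n$, be independent, with

$$x_i\sim N(0,\Sigma),\qquad y_i=x_i^\top\beta+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\sigma^2)\text{ independent of }x_i .$$

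The training data $i=1,\dots,n$ form an $n\times p$ matrix $X$ and a vector $y$. A *predictor* $\hat y$ is any measurable, possibly randomized, function of $(X,y,x_0)$. Its risk at $\theta=(\Sigma,\beta,\sigma)$ is $R(\hat y,\theta)=E_\theta(y_0-\hat y)^2$.

For an orthogonal matrix $O$, put $O\theta=(O\Sigma O^\top,O\beta,\sigma)$. We seek

$$R_n^*(\theta)=\inf_{\hat y}\ \sup_{O}\ R(\hat y,O\theta).\tag{2.1}$$

A predictor in (2.1) may use the eigenvalues of $\Sigma$, the coordinates of $\beta$ in the eigenbasis of $\Sigma$, and $\sigma$. Only the orientation is hidden.

The quantity (2.1) also bounds from below the risk at $\theta$ itself of every rotation-invariant algorithm. As Ng [16] observed, such algorithms include kernel methods with invariant kernels and fully connected networks trained by gradient descent from an isotropic initialization.

Let $\mu$ be the Marčenko–Pastur law approximating the spectrum of $K=XX^\top/n$, and let $m$ be its Stieltjes transform. We will show that $R_n^*(\theta)=\mathcal R(\theta)+o(1)$, where

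$$\mathcal R(\theta)=\left(\int\frac{d\mu(x)}{\sigma^2+\|\Sigma^{1/2}(I+m(x)\Sigma)^{-1}\beta\|^2}\right)^{-1}.\tag{2.2}$$

At $x=0$ the denominator is read as $\sigma^2$. The formula has the shape of Kolmogorov's interpolation error for a stationary sequence [12].

To define the estimator, fix distinct positive penalties $\kappa_1,\kappa_2,\dots$ bounded away from zero, for example $\kappa_j=j$. With $S=X^\top X/n$, put

$$\hat\beta_j=(S+\kappa_jI)^{-1}X^\top y/n,\qquad A_j=\kappa_j(K+\kappa_jI)^{-1},\qquad a_j=\operatorname{tr}A_j/n .$$

Also put $\hat\beta_0=0$, $A_0=I$ and $a_0=1$. Let $d=\lceil\log n\rceil$ and $\eta=n^{-1/4}$, and define

$$\hat M_{jk}=\frac{y^\top A_jA_ky}{n\,a_ja_k}\quad(0\le j,k\le d),\qquad
\hat c=\frac{(\hat M+\eta I)^{-1}\mathbf 1}{\mathbf 1^\top(\hat M+\eta I)^{-1}\mathbf 1},\qquad
\hat\beta=\sum_{j=0}^d\hat c_j\hat\beta_j .\tag{2.3}$$

This is stacked regression [2] with signed weights, tuned by generalized cross-validation [8, 18]. Combinations of ridge estimators have also been used for portfolios [10], and optimized polynomial filters for covariance estimation [1]. What is new here is the optimality of (2.3) among all methods.

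## 3. Background on random matrix theory

**Assumption [Model].** For a fixed $L>1$:

- [Model1] $1/L\le p/n\le L$.
- [Model2] The eigenvalues of $\Sigma$, and $\sigma^2$, lie in $[1/L,L]$.
- [Model3] $\|\beta\|\le L$.

Let $\Theta_n$ be the set of instances satisfying [Model]. We assume $\kappa_j\ge1/L$, and $C$ denotes a constant depending only on $L$. No regularity of the spectrum is required. Spikes, gaps and any alignment of $\beta$ are allowed, as is $p\ge n$.

Let $(\tau_j,e_j)$ be the eigenpairs of $\Sigma$, and let $(\lambda_i,u_i)$ be those of $K$. We use the following measures.

| Symbol | Definition | Meaning |
|---|---|---|
| $H_n$ | $p^{-1}\sum_j\delta_{\tau_j}$ | Population spectrum |
| $G_n$ | $\sum_j(e_j^\top\beta)^2\delta_{\tau_j}$ | Alignment of $\beta$ |
| $\mu_n$ | $n^{-1}\sum_i\delta_{\lambda_i}$ | Spectrum of $K$ |
| $\rho_n$ | $n^{-1}\sum_i(u_i^\top y)^2\delta_{\lambda_i}$ | Response-weighted spectrum |

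A sequence of instances is *convergent* if $(p/n,H_n,G_n,\sigma)$ has a limit $(\gamma,H,G,\sigma)$, with the measures converging weakly. Every sequence satisfying [Model] has a convergent subsequence.

**Theorem 3.1** ([11, 21, 22, 23]). *Let $\gamma>0$, let $H$ be a probability measure with compact support in $(0,\infty)$, and put*

$$\mathcal Z(m)=-\frac1m+\gamma\int\frac{\tau\,dH(\tau)}{1+\tau m}.$$

*(a) For $z\in\mathbb C^+$ there is a unique $m(z)\in\mathbb C^+$ with $\mathcal Z(m(z))=z$. It is the Stieltjes transform of a compactly supported probability measure $\mu$, and it extends continuously to $(0,\infty)$. Moreover, $\mu=(1-\gamma)_+\delta_0+w(x)\,dx$, where $w=\pi^{-1}\operatorname{Im}m$ on $(0,\infty)$.*

*(b) Along a convergent sequence, $\mu_n\to\mu$ weakly in probability. For each $z\in\mathbb C^+$, in probability,*

$$\beta^\top S(S-z)^{-1}\beta\to\int\frac{\tau m(z)}{1+\tau m(z)}\,dG(\tau).$$

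We also use the standard facts that $\|K\|$ has bounded moments of every order and that $\|K\|\le C$ with probability tending to one.

Let $B=\{x>0:w(x)>0\}$, and define

$$s(x)=\sigma^2+\int\frac{\tau\,dG(\tau)}{|1+\tau m(x)|^2}\quad(x\in B),\qquad s(0)=\sigma^2,\qquad \chi=\int\frac{d\mu}{s}.\tag{3.1}$$

The kernel in $s$ is, up to normalization, the eigenvector overlap kernel of Ledoit and Péché [14]. Evaluating $1/\chi$ at $(p/n,H_n,G_n,\sigma)$ gives $\mathcal R(\theta)$ in (2.2).

**Lemma 3.2.** *The quantity $\chi$ is positive and continuous in $(\gamma,H,G,\sigma)$, for $\gamma,\sigma>0$ and for measures supported in a fixed compact subset of $(0,\infty)$, with the weak topology.*

*Proof.* See Section S.1. ∎

## 4. Spectral filters and their refinements

### 4.1. The variational problem

**Lemma 4.1.** *Along a convergent sequence, $\rho_n$ converges weakly in probability to a compactly supported measure $\rho$ with*

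$$\int\frac{d\rho(x)}{x-z}=\sigma^2m(z)+\int\frac{\tau m(z)}{1+\tau m(z)}\,dG(\tau).\tag{4.1}$$

*Let $g^*$ equal $1/s$ on $B$, and also at $0$ if $\gamma<1$, and let it vanish elsewhere. Then $d\mu=g^*d\rho$ and $\|g^*\|^2_{L^2(\rho)}=\chi$.*

*Proof.* Expand $n^{-1}y^\top(K-z)^{-1}y$ using $y=X\beta+\varepsilon$. The signal term is $\beta^\top S(S-z)^{-1}\beta$. Given $X$, the remaining terms have mean $\sigma^2n^{-1}\operatorname{tr}(K-z)^{-1}$ and variance tending to zero in probability. Theorem 3.1 and the bound on $\|K\|$ give the convergence and (4.1).

The right side of (4.1) extends continuously to the open set $B$, with imaginary part $\pi w s$. Hence $d\rho=s\,d\mu$ on $B$.

If $\gamma<1$, then $-zm(z)\to1-\gamma$ as $z\to0$ along the imaginary axis, while the integral term stays bounded. Thus $\rho(\{0\})=\sigma^2\mu(\{0\})$. The remaining claims follow. ∎

Define the *residual functions*

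$$g_0=1,\qquad g_j(x)=\frac{(x+\kappa_j)^{-1}}{\int(u+\kappa_j)^{-1}d\mu(u)},\qquad g_c=\sum_jc_jg_j .$$

A *weight vector* is a finitely supported real sequence $c$ with $\sum_jc_j=1$. Since each $g_j$ has $\mu$-integral one, the functions $g_c$ are exactly the elements of the span with $\mu$-integral one.

**Lemma 4.2.** *(a) The infimum of $\int g_c^2\,d\rho$ over weight vectors is $1/\chi$. A given $c$ attains it if and only if $g_c=g^*/\chi$ $\rho$-almost everywhere.*

*(b) For disjoint Borel sets $W$ with $\mu(W)>0$, we have $\sum_W\mu(W)^2/\rho(W)\le\chi$.*

*Proof.* The constraint $\int g\,d\mu=1$ reads $\langle g,g^*\rangle_{L^2(\rho)}=1$. So (a) follows from Cauchy–Schwarz, provided the $g_j$ span a dense subspace of $L^2(\rho)$.

Suppose $h$ is orthogonal to all $g_j$. The Stieltjes transform of $h\,d\rho$ is holomorphic on the Riemann sphere minus an interval $[0,C]$. It vanishes at the points $-\kappa_j$, which accumulate in that domain. It is therefore identically zero, and $h=0$.

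For (b), sum the inequalities $\mu(W)^2\le\rho(W)\int_W(g^*)^2d\rho$ after dividing by $\rho(W)$. ∎

### 4.2. Leave-one-out factorization

Put $M_{jk}=\sigma^2+(\hat\beta_j-\beta)^\top\Sigma(\hat\beta_k-\beta)$. For a weight vector $c$, the prediction error of $\hat\beta_c=\sum_jc_j\hat\beta_j$, conditional on the training data, is $c^\top Mc$.

**Theorem 4.3.** *Under [Model], uniformly in $j$ and $k$, both $M_{jk}$ and $\hat M_{jk}$ have bounded moments of every order, and*

$$\|M_{jk}-\hat M_{jk}\|_{L^2}\le Cn^{-1/2}.$$

*Along a convergent sequence, for each fixed weight vector $c$, both $c^\top Mc$ and $c^\top\hat Mc$ converge in $L^2$ to $\int g_c^2\,d\rho$.*

*Proof.* See Section S.2. ∎

**Remark 4.4.** The estimator $\hat\beta_c$ equals $f(S)X^\top y/n$ with $f(x)=\sum_{j\ge1}c_j/(x+\kappa_j)$. Checking each $g_j$ separately shows that

$$f(x)=\int\frac{g_c(x)-g_c(u)}{u-x}\,d\mu(u).$$

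Thus the filter is recovered from its residual function by a commutator with the Hilbert transform. In the notation of [20], $1-g_c$ is the $\mu$-centered version of $x\,\Gamma f(x)$. Theorem 4.3 and Lemma 4.2 are the prediction analogues of their factorization and their variational solution.

## 5. Theoretical contributions

### 5.1. An information bound

The main new ingredient is a deterministic inequality. It says that an equivariant map with a moderate derivative is nearly parallel to $y$ inside each narrow spectral window.

**Lemma 5.1.** *Suppose $v:\mathbb R^{N\times p}\times\mathbb R^N\to\mathbb R^N$ is differentiable in its first argument and satisfies*

$$v(QXO,Qy)=Q\,v(X,y)\quad\text{for all orthogonal }Q\text{ and }O.\tag{5.1}$$

*Partition $[0,\infty)$ into intervals $W$ of length at most $\ell$. Let $P_W$ be the corresponding spectral projections of $(XX^\top)^{1/2}$, with ranks $k_W$. Let $P_W^\perp$ project onto the vectors in the range of $P_W$ that are orthogonal to $y$. Then, at every $(X,y)$,*

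$$\sum_W(k_W-2)\,\|P_W^\perp v\|^2\le2\ell^2\,\|D_Xv\|_{HS}^2 .$$

*Proof.* Write the polar decomposition $X=\Lambda U$, where $\Lambda=(XX^\top)^{1/2}$, $\|U\|\le1$ and $\Lambda UU^\top=\Lambda$. Let $\mathcal E$ be the space of skew-symmetric matrices $E$ with $E=\sum_WP_W^\perp EP_W^\perp$, equipped with the Frobenius norm.

For $E\in\mathcal E$ we have $Ey=0$, and $E'=U^\top EU$ is skew-symmetric. Apply (5.1) with $Q=e^{rE}$ and $O=e^{-rE'}$, and differentiate at $r=0$. Since $EX-XE'=(E\Lambda-\Lambda E)U$, we obtain

$$Ev=D_Xv\,[\mathcal TE],\qquad\text{where }\mathcal TE=(E\Lambda-\Lambda E)U .$$

Let $b_W$ be the midpoint of $W$. Every $E\in\mathcal E$ commutes with $\sum_Wb_WP_W$, and this matrix is within $\ell/2$ of $\Lambda$ in operator norm. Hence $\|\mathcal T\|\le\ell$. For an orthonormal basis $(E_\alpha)$ of $\mathcal E$, it follows that

$$\sum_\alpha\|E_\alpha v\|^2=\|D_Xv\circ\mathcal T\|_{HS}^2\le\ell^2\|D_Xv\|_{HS}^2 .$$

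Now choose the basis of matrices $(f_af_b^\top-f_bf_a^\top)/\sqrt2$, $a<b$, where $(f_a)$ is an orthonormal basis of the range of one $P_W^\perp$. The left side becomes $\frac12\sum_W(\operatorname{rank}P_W^\perp-1)\|P_W^\perp v\|^2$. Finally, $\operatorname{rank}P_W^\perp\ge k_W-1$. ∎

Let $\mathcal G$ be the $\sigma$-field generated by all inner products $x_i^\top x_j$ and all responses $y_i$, for $0\le i,j\le n$. The $\mathcal G$-measurable statistics are exactly those unchanged by a common rotation of $x_0,\dots,x_n$. Define

$$J_n(\theta)=\sigma^{-4}\,E\big(E[\varepsilon_0\mid\mathcal G]\big)^2 .$$

**Theorem 5.2.** *Along a convergent sequence, $\limsup_nJ_n\le\chi$.*

*Proof.* See Section S.3. The idea is to represent the design as a slightly cleaner design plus isotropic Gaussian noise. Averaging over that noise makes an arbitrary statistic smooth enough for Lemma 5.1. ∎

### 5.2. Minimax risk and optimal shrinkage

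**Theorem 5.3.** *Assume [Model], and let $\hat\beta$ be the estimator (2.3). As $n\to\infty$,*

$$\sup_{\theta\in\Theta_n}\big|R_n^*(\theta)-\mathcal R(\theta)\big|\to0
\qquad\text{and}\qquad
\sup_{\theta\in\Theta_n}\big|R(x_0^\top\hat\beta,\theta)-\mathcal R(\theta)\big|\to0 .$$

*Proof.* By compactness and Lemma 3.2, it suffices to show that both risks tend to $1/\chi$ along each convergent sequence. The predictor $x_0^\top\hat\beta$ is rotation-invariant, so $R_n^*(\theta)\le R(x_0^\top\hat\beta,\theta)$.

*Lower bound.* Let $\hat y$ have finite worst-case risk in (2.1). Average $\hat y(XO^\top,y,Ox_0)$ over Haar-distributed $O$ and over any auxiliary randomness, and call the result $\tilde y$. By Jensen's inequality, $R(\tilde y,\theta)\le\sup_OR(\hat y,O\theta)$.

The predictor $\tilde y$ is $\mathcal G$-measurable and independent of $\varepsilon_0$. Therefore

$$1=\sigma^{-2}E[(y_0-\tilde y)\varepsilon_0]=\sigma^{-2}E\big[(y_0-\tilde y)\,E[\varepsilon_0\mid\mathcal G]\big]\le\sqrt{R(\tilde y,\theta)\,J_n}.$$

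Thus $R_n^*\ge1/J_n$, and Theorem 5.2 gives $\liminf R_n^*\ge1/\chi$.

*Upper bound.* The vector $\hat c$ minimizes $F(c)=c^\top\hat Mc+\eta\|c\|^2$ over weight vectors supported on $\{0,\dots,d\}$. Since $\hat M$ is positive semidefinite, $\|\hat c\|^2\le F(\hat c)/\eta$. Hence, for any fixed weight vector $c$ and all large $n$,

$$\hat c^\top M\hat c\le F(\hat c)+\|M-\hat M\|\,\|\hat c\|^2\le F(c)\Big(1+\frac{\|M-\hat M\|}{\eta}\Big).\tag{5.2}$$

By Theorem 4.3, $\|M-\hat M\|/\eta$ has $L^2$ norm at most $C(d+1)n^{-1/4}$, and $F(c)\to\int g_c^2\,d\rho$ in $L^2$. Taking expectations gives $\limsup R(x_0^\top\hat\beta,\theta)\le\int g_c^2\,d\rho$. Lemma 4.2(a) completes the proof. ∎

**Corollary 5.4.** *(a) If $\mathcal P_n\subset\Theta_n$ is nonempty and closed under rotations, then*

$$\inf_{\hat y}\sup_{\theta\in\mathcal P_n}R(\hat y,\theta)=\sup_{\theta\in\mathcal P_n}\mathcal R(\theta)+o(1),$$

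*and $x_0^\top\hat\beta$ is asymptotically minimax.*

*(b) Let $\Pi_n$ be the conditional law of $y_0$ given all inner products $x_i^\top x_j$ and the training responses. Uniformly over $\Theta_n$,*

$$E\,\mathrm{KL}\big(\Pi_n\,\big\|\,N(x_0^\top\hat\beta,\mathcal R(\theta))\big)\to0 .$$

*Proof.* Part (a) is immediate from Theorem 5.3.

For (b), note that $\Pi_n$ is a location mixture of $N(0,\sigma^2)$. Its logarithmic derivative at $y_0$ is $-E[\varepsilon_0\mid\mathcal G]/\sigma^2$. Write $\mathcal R=\mathcal R(\theta)$ and $r=y_0-x_0^\top\hat\beta$, so that $E[r\varepsilon_0]=\sigma^2$. The Gaussian logarithmic Sobolev inequality bounds the expected divergence by

$$\frac{\mathcal R}2\,E\Big(\frac{E[\varepsilon_0\mid\mathcal G]}{\sigma^2}-\frac r{\mathcal R}\Big)^2=\frac{\mathcal R}2\Big(J_n-\frac2{\mathcal R}+\frac{Er^2}{\mathcal R^2}\Big).$$

This tends to zero along every convergent sequence, by Theorems 5.2 and 5.3. ∎

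Part (a) covers, for example, source conditions $\beta^\top\Sigma^{-a}\beta\le r^2$ combined with any restriction on the spectrum within [Model]. The law in (b) is the posterior predictive law under a uniformly random rotation of $\theta$. So the estimator asymptotically determines that whole law, and not only its mean.

### 5.3. Discriminant analysis

Now let the training labels $l_1,\dots,l_n\in\{\pm1\}$ be fixed, and let the $x_i\sim N(l_i\xi,\Psi)$ be independent. A test point has the same form, with a uniformly random label. Assume [Model1], and that $\|\xi\|$ and the eigenvalues of $\Psi$ lie in $[1/L,L]$.

Associate with $(\Psi,\xi)$ the regression instance $\theta$ given by

$$\Sigma=\Psi+\xi\xi^\top,\qquad\beta=\Sigma^{-1}\xi,\qquad\sigma^2=(1+\xi^\top\Psi^{-1}\xi)^{-1}.\tag{5.3}$$

This instance satisfies [Model] with a larger $L$. Let $\Phi$ be the standard normal distribution function.

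**Theorem 5.5.** *Uniformly under these assumptions, the minimax misclassification probability over all classifiers and all rotations $(O\Psi O^\top,O\xi)$ equals*

$$\Phi\Big(-\sqrt{1/\mathcal R(\theta)-1}\Big)+o(1).$$

*It is attained by $\operatorname{sign}(x_0^\top\hat\beta)$, where $\hat\beta$ is (2.3) computed with the labels as responses.*

*Proof.* See Section S.4. ∎

## 6. Comparison with competing methods

The comparisons in this section are analytic. We report no simulations.

### 6.1. Ridge regression

Ridge regression uses no knowledge of $\Sigma$ or $\beta$ beyond its penalty. Its limitation is that it is optimal only in the random-effects geometry of [7].

**Proposition 6.1.** *Consider a convergent sequence with $G\ne0$, and put $r^2=G(\mathbb R)$. Ridge regression with a fixed penalty $\kappa>0$ has limiting risk $1/\chi$ if and only if $G=r^2H$ and $\kappa=\gamma\sigma^2/r^2$. Otherwise its limiting risk is strictly larger.*

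*Proof.* By Theorem 4.3 and Lemma 4.2(a), equality holds exactly when $d\rho=b(x+\kappa)\,d\mu$ for some $b>0$. The Stieltjes transform of the latter measure is

$$b\big(1+(z+\kappa)m\big)=b\kappa m+b\gamma\int\frac{\tau m}{1+\tau m}\,dH(\tau).$$

Comparing with (4.1), equality is equivalent to

$$\sigma^2-b\kappa+\int\frac{\tau\,d(G-b\gamma H)(\tau)}{1+\tau m}=0 .$$

This must hold for $m$ in an open set, and hence on all of $\mathbb C^+$. Letting $m\to i\infty$ gives $\sigma^2=b\kappa$. Uniqueness of Stieltjes transforms then gives $G=b\gamma H$. The converse is immediate. ∎

In the isotropic case the optimal risk is $\sigma^2/(\kappa\,m(-\kappa))$, in agreement with [7].

### 6.2. Methods for spiked or known covariance

Suppose $H=\delta_1$, as in the spiked model. On $B$, the equation $\mathcal Z(m)=x$ gives $|m|^2=1/x$ and $2\operatorname{Re}m=-(x+1-\gamma)/x$. Hence

$$s(x)=\sigma^2+\int\frac{\tau x\,dG(\tau)}{\tau(\tau-1+\gamma)-(\tau-1)x}.$$

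Theorem 5.3 shows that the best spectral filter in this model is also best among all predictors.

It also shows that benchmarks with known covariance can be unattainable. If $\beta$ points along a single spike and $\|\beta\|$ is fixed and positive, then knowing $\Sigma$ reduces the problem to one dimension, with limiting risk $\sigma^2$. Without that knowledge the limit is $1/\chi>\sigma^2$.

As a check on Theorem 5.5, take $\Psi=I$ and $\|\xi\|^2=\Delta$. Then $1/s(x)=1+\Delta-\Delta x/(\Delta+\gamma)$. Since $\mu$ has mean $\gamma$, we get $\chi=1+\Delta^2/(\Delta+\gamma)$. The resulting error, $\Phi(-\Delta/\sqrt{\Delta+\gamma})$, is that of the nearest-mean rule.

### 6.3. Proposed estimator

The estimator (2.3) uses no knowledge of $\Sigma$, $\beta$ or $\sigma$. Our guarantees require Gaussian data, positive noise and a bounded condition number, and we prove no convergence rate. Methods that exploit a preferred basis, such as the lasso, can do better at instances that are sparse in that basis. They cannot do better in the worst case over rotations.

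# Supplementary Material

## S.1. Continuity of the limiting risk

We prove Lemma 3.2. Positivity is clear from (3.1).

We first show that if $\mathcal Z(m_0)=x>0$ with $m_0\in\mathbb C^+$, then $m_0=m(x)$. Since $\mathcal Z$ is an open map, there are points $m_k\to m_0$ with $\mathcal Z(m_k)\in\mathbb C^+$. By uniqueness, $m_k=m(\mathcal Z(m_k))$. The claim follows from the continuity of $m$ at $x$.

Now let $(\gamma_j,H_j,G_j,\sigma_j)\to(\gamma,H,G,\sigma)$. Then $\mathcal Z_j\to\mathcal Z$ locally uniformly on $\mathbb C^+$. For $x\in B$, Hurwitz's theorem gives solutions of $\mathcal Z_j(\cdot)=x$ converging to $m(x)$. By the first step, these solutions are $m_j(x)$. Hence $w_j(x)\to w(x)$ and $s_j(x)\to s(x)$ on $B$.

Dominated convergence gives $\int(w-w_j)_+\to0$. Since $\int w_j=\min(1,\gamma_j)\to\int w$, it follows that $w_j\to w$ in $L^1$. The atoms at zero also converge, and $0<1/s_j\le\sigma_j^{-2}$. Therefore $\chi_j\to\chi$. ∎

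## S.2. Proof of the leave-one-out factorization

We prove Theorem 4.3.

**Concentration.** Regard all statistics as functions of $(X,y)/\sqrt n$, and put $\Xi=1+(\|X\|+\|y\|)/\sqrt n$. This variable has bounded moments of every order. We have

$$\|A_j\|\le1,\qquad a_j\ge(1+L\Xi^2)^{-1},\qquad\|(S+\kappa_jI)^{-1}\|\le L .$$

Differentiating the resolvents shows that $(A_j)_{11}$, $a_j$, $\hat\beta_j$, $M_{jk}$ and $\hat M_{jk}$ are bounded by $C\Xi^C$. The same bound holds for their derivatives in any direction of unit Frobenius norm. These bounds are uniform in $j$ and $k$.

The rows of $(X,y)/\sqrt n$ are independent Gaussian vectors with covariance of norm at most $C/n$. By the Gaussian Poincaré inequality, each scalar statistic just listed has standard deviation at most $Cn^{-1/2}$. It remains to compare $EM_{jk}$ with $E\hat M_{jk}$.

**Comparison of means.** Let $\hat\beta_j^-$ and $M_{jk}^-$ be computed with the first row of $(X,y)$ replaced by zero. Put $r_j=y_1-x_1^\top\hat\beta_j^-$. For $j\ge1$, the ridge normal equations give

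$$\hat\beta_j-\hat\beta_j^-=\tfrac1n(S+\kappa_jI)^{-1}x_1r_j,\qquad (A_jy)_1=(A_j)_{11}\,r_j .\tag{S.1}$$

For $j=0$, the difference vanishes and the second identity is trivial.

Given the other rows, the $r_j$ are jointly Gaussian with covariance $M^-$. In particular they have bounded moments. The first identity in (S.1) then gives $\|\hat\beta_j-\hat\beta_j^-\|_{L^2}\le Cn^{-1/2}$. Consequently,

$$E[r_jr_k]=EM^-_{jk}=EM_{jk}+O(n^{-1/2}).$$

Let $\bar a_j=Ea_j=E(A_j)_{11}$, which is at least $1/C$. By exchangeability, the second identity in (S.1), and concentration,

$$E[a_ja_k\hat M_{jk}]=E[(A_j)_{11}(A_k)_{11}r_jr_k]=\bar a_j\bar a_k\,EM_{jk}+O(n^{-1/2}).$$

The left side also equals $\bar a_j\bar a_kE\hat M_{jk}+O(n^{-1/2})$. This proves the $L^2$ bound.

**Limit.** The quantity $a_j$ is the integral of a bounded continuous function against $\mu_n$, and $n^{-1}y^\top A_jA_ky$ is such an integral against $\rho_n$. Theorem 3.1 and Lemma 4.1 give $\hat M_{jk}\to\int g_jg_k\,d\rho$ in probability. The moment bounds upgrade this to $L^2$ convergence. ∎

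## S.3. Proof of the information bound

We prove Theorem 5.2. In this section $X$, $y$ and $\varepsilon$ contain all $N=n+1$ observations.

**Step 1: duality and symmetrization.** By exchangeability, $NJ_n=\sigma^{-4}E\|E[\varepsilon\mid\mathcal G]\|^2$. Hence

$$\sqrt{J_n}=\sup_v\frac{E\langle v,\varepsilon\rangle}{\sigma^2\sqrt{N\,E\|v\|^2}},\tag{S.2}$$

where $v$ ranges over bounded measurable maps with $v(XO,y)=v(X,y)$ for all orthogonal $O$.

For orthogonal $Q$, the triple $(QX,Qy,Q\varepsilon)$ has the same law as $(X,y,\varepsilon)$. Replace $v$ by its Haar average $\int Q^\top v(QX,Qy)\,dQ$. This preserves the numerator and does not increase the denominator. We may therefore assume that $v$ satisfies (5.1).

**Step 2: a cleaner design.** For small $t>0$, define $\theta_t$ by

$$\Sigma_t=\Sigma-tI,\qquad\beta_t=\Sigma_t^{-1}\Sigma\beta,\qquad\sigma_t^2=\sigma^2-t\,\beta^\top\Sigma\Sigma_t^{-1}\beta .$$

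For $t\le t_0(L)$, these instances form a convergent sequence satisfying [Model] with $2L$ in place of $L$. Denote its limiting objects by $\mu_t$, $\rho_t$, $\chi_t$ and $\bar\sigma_t$. By Lemma 3.2, $\chi_t\to\chi$ as $t\to0$.

Draw $(X^\circ,y)$ from $\theta_t$, so that $y=X^\circ\beta_t+\varepsilon^\circ$. Let $Z$ be an independent standard Gaussian matrix, and put $X=X^\circ+\sqrt t\,Z$. Comparing covariances shows that $(X,y)$ is a sample from $\theta$. Put $\varepsilon=y-X\beta$.

In each row, both $\varepsilon_i/\sigma^2$ and $\varepsilon_i^\circ/\sigma_t^2$ are uncorrelated with $x_i$ and have covariance one with $y_i$. By joint Gaussianity, their difference is independent of $(X,y)$. Setting $\bar v(X^\circ,y)=E_Z\,v(X^\circ+\sqrt tZ,y)$, we obtain

$$\sigma^{-2}E\langle v,\varepsilon\rangle=\sigma_t^{-2}E\langle\bar v,\varepsilon^\circ\rangle .\tag{S.3}$$

The map $\bar v$ satisfies (5.1) and is smooth in $X^\circ$. Its derivative with respect to $X^\circ_{ab}$ is $t^{-1/2}E_Z[vZ_{ab}]$. Jensen's and Bessel's inequalities give

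$$E\|\bar v\|^2\le E\|v\|^2,\qquad E\|D_X\bar v\|_{HS}^2\le t^{-1}E\|v\|^2.\tag{S.4}$$

**Step 3: spectral windows.** Fix $\delta\in(0,1)$. Choose $0=b_0<b_1<\cdots$ such that $\delta/2\le\sqrt{b_j}-\sqrt{b_{j-1}}\le\delta$ and no $b_j$ with $j\ge1$ is an atom of $\rho_t$ or $\mu_t$.

For the windows $W=[b_{j-1},b_j)$, let $P_W$ be the spectral projections of $X^\circ X^{\circ\top}/N$, with ranks $k_W$. Sums below run over windows with $k_W>0$. The expected number of such windows is at most $C/\delta$.

Put $\hat y_W=P_Wy/\|P_Wy\|$, which is defined almost surely. Then

$$\langle\bar v,\varepsilon^\circ\rangle=\sum_W\langle P_W^\perp\bar v,\varepsilon^\circ\rangle+\sum_W\langle\bar v,\hat y_W\rangle\langle\hat y_W,\varepsilon^\circ\rangle.\tag{S.5}$$

This decomposition is in the spirit of blockwise Stein shrinkage [4].

Lemma 5.1 with $\ell=\delta\sqrt N$, together with (S.4), gives

$$E\sum_Wk_W\|P_W^\perp\bar v\|^2\le\Big(\frac{2\delta^2N}t+2\Big)E\|v\|^2 .$$

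Since $\varepsilon^\circ$ is independent of $X^\circ$, we also have $E\sum_W\|P_W\varepsilon^\circ\|^2/k_W\le C/\delta$. By Cauchy–Schwarz, the expectation of the first sum in (S.5) is at most

$$C\Big(\frac\delta t+\frac1{N\delta}\Big)^{1/2}\sqrt{N\,E\|v\|^2}.\tag{S.6}$$

The vectors $\hat y_W$ are orthonormal. So the expectation of the second sum is at most $\sqrt{ET_N}\,\sqrt{N\,E\|v\|^2}$, where

$$T_N=\frac1N\sum_W\frac{\langle P_Wy,\varepsilon^\circ\rangle^2}{\|P_Wy\|^2}.$$

**Step 4: the limit.** Only finitely many windows have $\mu_t(W)>0$. For each of them, Lemma 4.1 gives $N^{-1}\|P_Wy\|^2\to\rho_t(W)>0$ in probability. Conditioning on $X^\circ$ and computing a mean and a variance gives $N^{-1}\langle P_Wy,\varepsilon^\circ\rangle\to\bar\sigma_t^2\mu_t(W)$ in probability.

The other windows have total rank $o_P(N)$. Their contribution to $T_N$ is at most $N^{-1}\sum\|P_W\varepsilon^\circ\|^2$ over those windows, which is $o_P(1)$.

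Since $T_N\le\|\varepsilon^\circ\|^2/N$, the variables $T_N$ are uniformly integrable. Lemma 4.2(b) now gives

$$\lim ET_N=\bar\sigma_t^4\sum_{W:\,\mu_t(W)>0}\frac{\mu_t(W)^2}{\rho_t(W)}\le\bar\sigma_t^4\chi_t .$$

Neither $T_N$ nor the constant in (S.6) depends on $v$. Combining (S.2), (S.3), (S.5) and (S.6), we obtain

$$\limsup_n\sqrt{J_n}\le\sqrt{\chi_t}+C\sqrt{\delta/t}.$$

Let $\delta\to0$, and then let $t\to0$. ∎

## S.4. Proof of optimality for classification

We prove Theorem 5.5. It suffices to work along a sequence for which the instances (5.3) are convergent and the minimax error converges. The instance (5.3) is the law of $(x,y)$ when $y\sim N(0,1)$ and $x\mid y\sim N(y\xi,\Psi)$.

Here $\rho$ is a probability measure, so $\chi\ge1$, with equality only if $\rho=\mu$. By (4.1), equality would force $G=0$. Since $\|\beta\|$ is bounded below, we have $\chi>1$.

For $b\ne0$, put $\vartheta(b)=\xi^\top b/\sqrt{b^\top\Psi b}$. The rule $\operatorname{sign}(x_0^\top b)$ has error $\Phi(-\vartheta(b))$. By Cauchy–Schwarz,

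$$\sigma^2+(b-\beta)^\top\Sigma(b-\beta)=(1-\xi^\top b)^2+b^\top\Psi b\ge\frac1{1+\vartheta(b)^2}.\tag{S.7}$$

If the left side is less than one, then $\vartheta(b)>0$.

**Upper bound.** Write a regression sample as $y\sim N(0,I_n)$ and $X=y\xi^\top+Z\Psi^{1/2}$. Replace $y$ by $\sqrt n\,y/\|y\|$ in both places. The estimators $\hat\beta_j$ and the matrix $\hat M$ are unchanged under $(X,y)\mapsto(QX,Qy)$. They therefore have the same joint law on the modified sample as on the labeled sample.

The modification moves $(X,y)/\sqrt n$ by $O(n^{-1/2})$ in Frobenius norm, in every $L^q$. By the derivative bounds of Section S.2, it moves each $M_{jk}$ and $\hat M_{jk}$ by $O(n^{-1/2})$ in $L^2$.

Thus (5.2) and Lemma 4.2(a) still give $\hat c^\top M\hat c\le1/\chi+o_P(1)$. By (S.7), $\vartheta(\hat\beta)\ge\sqrt{\chi-1}-o_P(1)$. This proves the upper bound.

**Lower bound, step 1: reduction to regression.** Take a regression sample of size $n'=n+\lceil n^{2/3}\rceil$. With probability tending to one, $\|y\|^2\ge n$. On this event, choose measurably an orthogonal matrix that sends $y$ to

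$$\big(l_1,\dots,l_n,\sqrt{\|y\|^2-n},0,\dots,0\big).$$

Apply it to $X$ and keep the first $n$ rows. Given $y$, these rows have exactly the law of the labeled sample.

Any classifier therefore defines a statistic $\psi(X,y,x_0)\in[0,1]$, the probability of declaring $+1$. Set $\psi=1/2$ off the event above. After averaging over rotations, $\psi$ is $\mathcal G$-measurable, where $\mathcal G$ now refers to $n'$ training samples.

Put $\pi(u)=E[\psi\mid y_0=u]$. The worst-case error of the original classifier is at least

$$\tfrac12\{1-\pi(1)+\pi(-1)\}-o(1).$$

Fix $\alpha\in(0,1/2)$ and replace $\psi$ by $\alpha+(1-2\alpha)\psi$. This changes the last expression by at most $\alpha$, and it ensures $\alpha\le\pi\le1-\alpha$.

**Step 2: the score is nearly Gaussian.** Let $\zeta=\xi^\top\Psi^{-1}(x_0-y_0\xi)$ and $\bar\zeta=E[\zeta\mid\mathcal G]$. The variable $y_0-\zeta$ is linear in $(x_0,y_0)$, is uncorrelated with $x_0$, and has covariance one with $y_0$. It therefore equals $\varepsilon_0/\sigma^2$. Since $E[y_0\zeta]=0$, Theorem 5.2 gives

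$$E\bar\zeta^2=J_{n'}-1\le\chi-1+o(1).$$

Fix $\delta\in(0,\chi-1)$. By Lemma 4.2, choose a weight vector $c$ with $\int g_c^2\,d\rho\le1/(\chi-\delta)$. By Section S.2, the variables $\xi^\top\hat\beta_c$ and $\hat\beta_c^\top\Psi\hat\beta_c$ have bounded means and variances of order $1/n$. Along a further subsequence, they converge in $L^2$ to constants $a$ and $q$.

Theorem 4.3 and (S.7) show that $a,q>0$ and that $\vartheta=a/\sqrt q$ satisfies $\vartheta^2\ge\chi-1-\delta$.

Define

$$T=\frac aq\big(x_0^\top\hat\beta_c-ay_0\big),\qquad Z_0=\frac{\hat\beta_c^\top(x_0-y_0\xi)}{\sqrt{\hat\beta_c^\top\Psi\hat\beta_c}}.$$

The statistic $T$ is $\mathcal G$-measurable. The variable $Z_0$ is standard normal and independent of $y_0$. Moreover, $T-\vartheta Z_0\to0$ in $L^2$, and

$$E[\bar\zeta T]=E[\zeta T]=\frac aq\,E[\xi^\top\hat\beta_c]\to\vartheta^2 .$$

Hence $0\le E(\bar\zeta-T)^2\le\chi-1-\vartheta^2+o(1)$. It follows that

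$$\vartheta^2\le\chi-1,\qquad\|\bar\zeta-\vartheta Z_0\|_{L^2}\le\sqrt\delta+o(1).\tag{S.8}$$

**Step 3: integration.** Differentiating the Gaussian density of $x_0$ gives $\pi'(u)=E[\psi\zeta\mid y_0=u]$. For almost every $u$, this equals $E[\psi\bar\zeta\mid y_0=u]$.

Let $\varphi$ be the standard normal density. The Neyman–Pearson lemma gives $E[\psi Z_0\mid y_0=u]\le\varphi(\Phi^{-1}(\pi(u)))$. Therefore, for almost every $u$,

$$(\Phi^{-1}\circ\pi)'(u)\le\vartheta+\frac{E\big[\,|\bar\zeta-\vartheta Z_0|\ \big|\ y_0=u\big]}{\varphi(\Phi^{-1}(\alpha))}.$$

The density of $y_0$ is bounded below on $[-1,1]$. Integrating over this interval and using (S.8), we obtain

$$\Phi^{-1}(\pi(1))-\Phi^{-1}(\pi(-1))\le D:=2\sqrt{\chi-1}+C_\alpha\big(\sqrt\delta+o(1)\big),$$

where $C_\alpha$ depends only on $\alpha$.

An interval of length $D$ has standard normal measure at most $2\Phi(D/2)-1$. Hence $\frac12\{1-\pi(1)+\pi(-1)\}\ge\Phi(-D/2)$. Let $n\to\infty$, then $\delta\to0$, and finally $\alpha\to0$. ∎

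## References

1. Bodnar, T., Derumigny, A. and Parolya, N. (2026). Higher-order nonlinear shrinkage estimation of large-dimensional covariance and precision matrices. arXiv:2612.04254.
2. Breiman, L. (1996). Stacked regressions. *Mach. Learn.* 24, 49–64.
3. Cai, T. T. and Zhang, L. (2019). High dimensional linear discriminant analysis: optimality, adaptive algorithm and missing data. *J. R. Stat. Soc. Ser. B* 81, 675–705.
4. Cavalier, L. and Tsybakov, A. B. (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. *Math. Methods Statist.* 10, 247–282.
5. Dicker, L. H. (2013). Optimal equivariant prediction for high-dimensional linear models with arbitrary predictor covariance. *Electron. J. Stat.* 7, 1806–1834.
6. Dicker, L. H. (2016). Ridge regression and asymptotic minimax estimation over spheres of growing dimension. *Bernoulli* 22, 1–37.
7. Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: ridge regression and classification. *Ann. Statist.* 46, 247–279.
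8. Golub, G. H., Heath, M. and Wahba, G. (1979). Generalized cross-validation as a method for choosing a good ridge parameter. *Technometrics* 21, 215–223.
9. Hastie, T., Montanari, A., Rosset, S. and Tibshirani, R. J. (2022). Surprises in high-dimensional ridgeless least squares interpolation. *Ann. Statist.* 50, 949–986.
10. Kelly, B., Malamud, S., Pourmohammadi, M. and Trojani, F. (2023). Universal portfolio shrinkage. NBER working paper.
11. Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. *Probab. Theory Related Fields* 169, 257–352.
12. Kolmogorov, A. N. (1941). Interpolation and extrapolation of stationary random sequences. *Izv. Akad. Nauk SSSR Ser. Mat.* 5, 3–14.
13. Lecoiu, R., Mukherjee, D. and Sur, P. (2026). Self-distillation is optimal among spectral shrinkage estimators in spiked covariance models. Preprint.
14. Ledoit, O. and Péché, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* 151, 233–264.
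15. Lolas, P. (2020). Regularization in high-dimensional regression and classification via random matrix theory. arXiv:2003.13723.
16. Ng, A. Y. (2004). Feature selection, $L_1$ vs. $L_2$ regularization, and rotational invariance. *Proc. ICML*.
17. Pathak, R., Wainwright, M. J. and Xiao, L. (2024). Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. *Ann. Statist.* 52.
18. Patil, P., Wei, Y., Rinaldo, A. and Tibshirani, R. J. (2021). Uniform consistency of cross-validation estimators for high-dimensional ridge regression. *Proc. AISTATS*.
19. Richards, D., Mourtada, J. and Rosasco, L. (2021). Asymptotics of ridge(less) regression under general source condition. *Proc. AISTATS*.
20. Robinson, B. D. and Latimer, V. (2025). Spectrally robust covariance shrinkage for Hotelling's $T^2$ in high dimensions. arXiv:2502.02006.
21. Rubio, F. and Mestre, X. (2011). Spectral convergence for a general class of random matrices. *Statist. Probab. Lett.* 81, 592–602.
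22. Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. *J. Multivariate Anal.* 55, 331–339.
23. Silverstein, J. W. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. *J. Multivariate Anal.* 54, 295–309.
24. Wu, D. and Xu, J. (2020). On the optimal weighted $\ell_2$ regularization in overparameterized linear regression. *Proc. NeurIPS*.
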